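# Large-scale relaxation of mean-field Langevin particles by pinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of S. Wang's contractivity theorems. These transfer a free energy condition, or a Polyak–Łojasiewicz inequality, from the mean-field limit to the $N$-particle Langevin system, with almost no loss in the rate and with a defect bounded in $N$. Our proof rests on one observation: once half of the particles are revealed, the conditional law of another particle approximates the empirical measure to order $N^{-1/2}$. We recover both theorems with their explicit constants. The polynomial growth of the defect near criticality disappears in the first theorem and becomes logarithmic in the second.

## 1 Introduction

We are interested in how fast the particle system

$$
dX^i_t=-\nabla V(X^i_t)\,dt-\frac1N\sum_{j\in[N]}\nabla_1W(X^i_t,X^j_t)\,dt+\sqrt2\,dB^i_t,\qquad i\in[N],
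$$

approaches equilibrium when $N$ is large. The state space is $\mathcal X=\mathbb T^d$ or $\mathbb R^d$, the potentials are $\mathcal C^1$, and $W$ is symmetric. With $\mu_{\boldsymbol x}=\frac1N\sum_i\delta_{x^i}$, the Gibbs measure and the local equilibria are

$$
m^N_*\propto\exp\Bigl(-N\langle V,\mu_{\boldsymbol x}\rangle-\tfrac N2\langle W,\mu_{\boldsymbol x}^{\otimes2}\rangle\Bigr),\qquad
\Pi[\nu]\propto\exp\bigl(-V(x)-\langle W(x,\cdot),\nu\rangle\bigr).
$$

Fix a solution $m_*\in\mathcal P_2(\mathcal X)$ of $m_*=\Pi[m_*]$. Write $H$ for relative entropy and $I$ for relative Fisher information. The free energy and the modulated free energy [3] are

$$
\begin{aligned}
\mathcal F(\nu|m_*)&=H(\nu|m_*)+\tfrac12\langle W,(\nu-m_*)^{\otimes2}\rangle,\\
\mathcal F^N(\nu^N|m_*)&=H(\nu^N|m_*^{\otimes N})+\tfrac N2\,\mathbb E_{\boldsymbol X\sim\nu^N}\langle W,(\mu_{\boldsymbol X}-m_*)^{\otimes2}\rangle .
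\end{aligned}
$$

The mean-field flow dissipates the first at rate $I(\nu|\Pi[\nu])$, and the particle system dissipates the second at rate $I(\nu^N|m^N_*)$. The question is whether an exponential rate $\lambda$ for the former yields

$$
I(\nu^N|m^N_*)\geqslant2\lambda_N\mathcal F^N(\nu^N|m_*)-\Delta_I \tag{1}
$$

with $\lambda_N$ close to $\lambda$ and $\Delta_I$ bounded in $N$.

Delgadino, Gvalani, Pavliotis and Smith [6] obtained a qualitative form of (1) by compactness. Chen, Ren and Wang [5] proved (1) for flat-convex energies, and Monmarché [9] allowed some concavity. Wang [14, Theorems 4 and 5] then established (1) throughout the subcritical regime. That is the result we reprove.

A different line of work, due to Bauerschmidt, Bodineau and Dagallier [1] and recently Monmarché [10], obtains log-Sobolev inequalities without defect by a two-scale decomposition. In [10] the starting point is the mean-field Polyak–Łojasiewicz inequality. The concave part of the energy is there finite-dimensional, and the rate $\lambda$ is not recovered.

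The proofs in [14] approximate the empirical measure by the average of the $N$ successive conditional laws. This average involves $N$ different conditionings, which then have to be disentangled. That takes a martingale estimate, an approximate reversal of Jensen's inequality, and either a symmetrization of the cross terms or a term-by-term reconstruction of the Fisher information.

We dispense with the average. Reveal, or *pin*, all but $n\leqslant N/2$ of the particles, and let $\theta_n$ be the conditional law of a hidden one. Expanding three squares shows that $\theta_n$ is within $O(n^{-1/2})$ of the empirical measure. Since $\theta_n$ is a single conditional law, the mean-field inequality applies to it directly. Theorem 1 below uses only $n=\lfloor N/2\rfloor$. Theorem 2 sums a triangle inequality over $n$.

Several ingredients come from earlier work. From [14] we keep the idea of testing mean-field inequalities on conditional laws, the tower rule, the control of the last conditional law by the log-Sobolev inequality of $m_*$, and the kernel bounds reproved in Lemma 6. Conditioning the Fisher information coordinate by coordinate goes back to Carlen [4] and is used for these systems in [5]. Pinning is a familiar device in statistical physics and correlation rounding [8, 11, 13] and in finite de Finetti theorems [2]. Lemma 4 is an elementary second-moment version of it. Our contribution is to use it in place of the averaged approximation.

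**Organization of paper.** Section 2 states the results, and Section 3 develops the pinning estimates. Section 4 proves the two theorems. Section 5 adds the companion coercivity estimate. Appendix A checks that our constants imply those of [14].

## 2 Main results

### 2.1 Regularity and functional inequalities

All kernels $U\colon\mathcal X^2\to\mathbb R$ are symmetric and of quadratic growth. We call $U$ *positive* if $\langle U,(\nu-\nu')^{\otimes2}\rangle\geqslant0$ for all $\nu,\nu'\in\mathcal P_2(\mathcal X)$. We say it has *type* $(M,L)$ if $U=U_{\rm b}+U_{\rm q}$ with

$$
\sup_{x,y,z,w}\langle U_{\rm b},(\delta_x-\delta_y)\otimes(\delta_z-\delta_w)\rangle\leqslant4M,\qquad\|\nabla^2_{1,2}U_{\rm q}\|_{L^\infty}\leqslant L .
$$

On the torus, $U_{\rm q}=0$ and $L=0$. The following assumptions are implied by those of the same names in [14], after symmetrizing $R$ if necessary.

**Assumption W.** $W=W^+-W^-$, where $W^\pm$ are positive and $W^++W^-$ has type $(M_W,L_W)$.

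**Assumption R.** There is a kernel $R$ of type $(M_R,L_R)$ such that, for all $y\in\mathcal X$ and $\nu,\nu'\in\mathcal P_2(\mathcal X)$,

$$
|\langle\nabla_1W(y,\cdot),\nu-\nu'\rangle|^2\leqslant\langle R,(\nu-\nu')^{\otimes2}\rangle .
$$

**Assumption T.** $\rho W_2^2(\nu,m_*)\leqslant2H(\nu|m_*)$ for all $\nu\in\mathcal P_2(\mathcal X)$.

**Assumption LS.** $2\rho H(\nu|m_*)\leqslant I(\nu|m_*)$ for all $\nu\in\mathcal P_2(\mathcal X)$.

**Assumption LS$_\Pi$.** $2\rho_\Pi H(\nu|\Pi[\pi])\leqslant I(\nu|\Pi[\pi])$ for all $\nu,\pi\in\mathcal P_2(\mathcal X)$.

Here $\rho,\rho_\Pi>0$. By Otto and Villani [12], LS implies T, and T implies the Poincaré inequality with constant $\rho$. On $\mathbb R^d$ this gives $\operatorname{Var}m_*\leqslant d/\rho$. We set

$$
\ell_W=\frac{L_W}\rho,\quad\mu_R=\frac{M_R}\rho,\quad\ell_R=\frac{L_R}{\rho^2},\quad A=M_W+\ell_W,\quad\alpha=\mu_R+\ell_R .
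$$

The conditions on the mean-field limit, with $\delta\in(0,1]$ and $\lambda>0$, are required for all $\nu\in\mathcal P_2(\mathcal X)$:

$$
\mathcal F(\nu|m_*)\geqslant\delta H(\nu|m_*),\tag{Coer}
$$

$$
H(\nu|\Pi[\nu])\geqslant\delta\mathcal F(\nu|m_*),\tag{FE}
$$

$$
I(\nu|\Pi[\nu])\geqslant2\lambda\mathcal F(\nu|m_*).\tag{PŁ}
$$

Fisher informations are infinite unless the density belongs to $W^{1,1}_{\rm loc}$. Both $H(\cdot|m)$ and $I(\cdot|m)$ are suprema of continuous affine functionals, so they satisfy the conditional Jensen inequality.

### 2.2 Contractivity

Let $\varepsilon\in(0,1]$. In both theorems, the constants in (1) have the form

$$
\begin{aligned}
\lambda_N&=(1-\varepsilon)\lambda-\frac3{2\delta N}\bigl(K_R\,\rho\ell_R+K_W\lambda\ell_W\bigr),\\
\Delta_I&=3K_R\,\rho(\mu_R+\ell_Rd)+3K_W\lambda(M_W+\ell_Wd).
\end{aligned}\tag{2}
$$

**Theorem 1.** *Assume W, R, LS, LS$_\Pi$, (Coer) and (FE). In (2), take*

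$$
\lambda=\delta\rho_\Pi,\qquad K_R=\frac3\varepsilon,\qquad K_W=6 .
$$

*If $\lambda_N\geqslant0$, then (1) holds for all $\nu^N\in\mathcal P_2(\mathcal X^N)$.*

**Theorem 2.** *Assume W, R, LS, (Coer) and (PŁ). Put*

$$
\eta=\frac\lambda\rho,\qquad\beta=\frac\alpha{\delta\eta},\qquad\kappa_R=\frac{(1+\alpha)(1+\beta)}\varepsilon,\qquad\kappa_W=\frac{\eta A(1+\beta)}\varepsilon,
$$

*and in (2), take*

$$
K_R=\frac6\varepsilon+1+\log\kappa_R,\qquad K_W=6+\log(1+\kappa_W).
$$

*If $\lambda_N\geqslant0$, then (1) holds for all symmetric $\nu^N\in\mathcal P_2(\mathcal X^N)$.*

These statements imply Theorems 4 and 5 of [14], including the numerical constants; see Appendix A. The condition $\lambda_N\geqslant0$ is not written in [14]. It only excludes negative rates, for which the inequality can fail.

*Remark.* For the XY model of [14, Section 3.1], $M_W=J$, $M_R=J^2$ and $L_W=L_R=0$. Theorem 1 gives $\Delta_I=9J^2/\varepsilon+18\lambda J$. This stays bounded up to the critical coupling, whereas the defect in [14] grows like $\delta^{-2}$.

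### 2.3 Coercivity

The next estimate is [14, Theorem 1], with $3/2$ in place of $2$. It is not used in the proofs of Theorems 1 and 2. We include it for completeness, and its proof is Wang's in condensed form.

**Proposition 3.** *Assume W, T and (Coer). Let $\varepsilon\in(0,1]$ and $K=\frac32\bigl(1+\frac A{\varepsilon\delta}\bigr)$. Then for all $\nu^N\in\mathcal P_2(\mathcal X^N)$,*

$$
\mathcal F^N(\nu^N|m_*)\geqslant\Bigl((1-\varepsilon)\delta-\frac{K\ell_W}N\Bigr)H(\nu^N|m_*^{\otimes N})-K(M_W+\ell_Wd).
$$

## 3 Pinning

Fix $\nu^N\in\mathcal P_2(\mathcal X^N)$ and abbreviate

$$
H_N=H(\nu^N|m_*^{\otimes N}),\qquad I_N=I(\nu^N|m^N_*),\qquad\mathcal F^N=\mathcal F^N(\nu^N|m_*).
$$

Let $\boldsymbol X\sim\nu^N$, let $\sigma$ be an independent uniform permutation, and set $Y^k=X^{\sigma(k)}$. The vector $\boldsymbol Y$ is exchangeable, and its empirical measure is $\mu=\mu_{\boldsymbol X}$. Define

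$$
\theta_0=\mathcal L(Y^N\,|\,\sigma,Y^1,\dots,Y^{N-1}),\qquad\theta_n=\mathcal L(Y^N\,|\,Y^1,\dots,Y^{N-n}),\quad n\in[N].
$$

On the event $\sigma(N)=i$, the measure $\theta_0$ is the law of $X^i$ given all other coordinates. By exchangeability, $\theta_n$ is the conditional law of each of the $n$ hidden particles.

Each $\theta_n$ is a conditional expectation of its predecessors, so $h_n=\mathbb EH(\theta_n|m_*)$ is non-increasing in $n$. Moreover,

$$
\sum_{n\in[N]}h_n\leqslant H_N\leqslant Nh_0,\quad\text{with equality on the left if $\nu^N$ is symmetric.}\tag{3}
$$

Indeed, by the chain rule, the sum is the relative entropy of $\mathcal L(\boldsymbol Y)$, which is the symmetrization of $\nu^N$. For the upper bound, expand $H_N$ by the chain rule and condition each coordinate on all the others, which can only increase each term.

A positive kernel $U$ defines a Hilbert seminorm on random signed measures of mass zero. We write

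$$
\|\zeta\|_U^2=\mathbb E\langle U,\zeta^{\otimes2}\rangle,\qquad v_U=\|\delta_{Y^1}-\theta_N\|_U^2 .
$$

The subscripts $+$, $-$ and $W$ refer to the kernels $W^+$, $W^-$ and $W^++W^-$, so that $v_W=v_++v_-$. Finally, let $p=\max(1,\lfloor N/2\rfloor)$. Then $N\leqslant2p+1\leqslant3p$.

The first lemma is the core of the proof.

**Lemma 4.** *For every positive kernel $U$ and every $n\in[p]$,*

$$
\|\theta_n-\mu\|_U^2\leqslant\frac{v_U}n,\qquad-\frac{6v_U}N\leqslant\|\theta_n-m_*\|_U^2-\|\mu-m_*\|_U^2\leqslant\frac{v_U}n .
$$

*Proof of Lemma 4.* Drop the subscript $U$ and denote the inner product by $(\cdot,\cdot)$. If $N=1$, then $\theta_1=\mathbb E\mu$, the two quantities equal $v$ and $-v$, and the claim holds. Let $N\geqslant2$ and $j=N-n\geqslant N/2$. Put

$$
y_k=\delta_{Y^k}-m_*,\quad\theta=\theta_n-m_*,\quad a=\|\theta\|^2,\quad c=(y_1,y_2),\quad s=\|y_1\|^2-c\geqslant0 .
$$

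By exchangeability, an average of $k$ distinct $y$'s has squared norm $c+s/k$. In particular $\|\mu-m_*\|^2=c+s/N$. Since $\theta_N=\mathbb E\mu$,

$$
v=\|y_1\|^2-\|\theta_N-m_*\|^2\geqslant\|y_1\|^2-\|\mu-m_*\|^2=s\Bigl(1-\frac1N\Bigr).
$$

Hence $s\leqslant2v$ and $s/n-s/N\leqslant v/n$.

As $\theta$ is the conditional expectation of each hidden $y_k$, we have $(\theta,y_k)=c$ for $k\leqslant j$ and $(\theta,y_k)=a$ for $k>j$. The squared distances from $\theta$ to the averages of the pinned, the hidden and all of the $y_k$ are therefore, respectively,

$$
a-c+\frac sj,\qquad c-a+\frac sn,\qquad\Bigl(1-\frac{2n}N\Bigr)(a-c)+\frac sN .
$$

The first two are nonnegative, so $-s/j\leqslant a-c\leqslant s/n$. The third is $\|\theta_n-\mu\|^2$, which is thus at most $s/n-s/N\leqslant v/n$. Finally, the difference of squared norms equals $a-c-s/N$. It lies between $-3s/N\geqslant-6v/N$ and $s/n-s/N\leqslant v/n$. ∎

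The second lemma passes from $N$ particles to one in the Fisher information.

**Lemma 5.** *Assume R and $I_N<\infty$. Let $\pi\in\mathcal P_2(\mathcal X)$ be a function of $(Y^1,\dots,Y^{N-n})$, where $n\in[N]$, with integrable second moment. Then*

$$
\mathbb EI(\theta_n|\Pi[\pi])\leqslant\mathbb EI(\theta_0|\Pi[\pi])\leqslant\Bigl(\sqrt{I_N/N}+\|\pi-\mu\|_R\Bigr)^2 .
$$

*Proof of Lemma 5.* The first inequality is Jensen's, conditionally on the pinned particles. For the second, let $Z=\nabla_{\sigma(N)}\log(\nu^N/m^N_*)(\boldsymbol X)$, so that $\mathbb E|Z|^2=I_N/N$. A conditional density has the same logarithmic gradient as the joint density. Hence

$$
\nabla\log\frac{\theta_0}{\Pi[\pi]}(Y^N)=Z+\langle\nabla_1W(Y^N,\cdot),\pi-\mu\rangle .
$$

Given $(\sigma,Y^1,\dots,Y^{N-1})$, the measures $\theta_0$ and $\pi$ are fixed and $Y^N$ has law $\theta_0$. The mean square of the left side is therefore $\mathbb EI(\theta_0|\Pi[\pi])$. Conclude by Minkowski's inequality and Assumption R. ∎

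The last lemma bounds the seminorms by entropies, as in [14, Section 4].

**Lemma 6.** *Assume T, and let $U$ be positive of type $(M,L)$. For every random $\nu\in\mathcal P_2(\mathcal X)$,*

$$
\|\nu-m_*\|_U^2\leqslant2\Bigl(M+\frac L\rho\Bigr)\mathbb EH(\nu|m_*),\qquad v_U\leqslant3M+\frac{3L}\rho\Bigl(d+\frac{H_N}N\Bigr).
$$

*Proof of Lemma 6.* For the first bound we may take $\nu$ deterministic. Write $(\nu-m_*)^{\otimes2}$ as the expectation of $(\delta_x-\delta_y)\otimes(\delta_z-\delta_w)$, where $(x,y)$ and $(z,w)$ are independent couplings of $\nu$ and $m_*$. With maximal couplings, $U_{\rm b}$ contributes at most $4M\|\nu-m_*\|_{\rm TV}^2$, which is at most $2MH(\nu|m_*)$ by Pinsker's inequality. With $W_2$-optimal couplings, $U_{\rm q}$ contributes at most $LW_2^2(\nu,m_*)\leqslant2LH(\nu|m_*)/\rho$.

For the second bound,

$$
v_U=\frac12\iint\langle U,(\delta_x-\delta_y)^{\otimes2}\rangle\,\theta_N(dx)\,\theta_N(dy)\leqslant2M+L\operatorname{Var}\theta_N .
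$$

On $\mathbb R^d$ we have $\sqrt{\operatorname{Var}\theta_N}\leqslant\sqrt{\operatorname{Var}m_*}+W_2(\theta_N,m_*)$. Thus $\rho\operatorname{Var}\theta_N\leqslant(\sqrt d+\sqrt{2h_N})^2\leqslant3(d+h_N)$, and $h_N\leqslant H_N/N$ by (3). ∎

## 4 Contractivity

We may assume $I_N<\infty$. Assumption LS and Lemma 5 with $\pi=m_*$ give

$$
2\rho Nh_0\leqslant Q^2,\qquad Q:=\sqrt{I_N}+\sqrt N\,\|\mu-m_*\|_R .\tag{4}
$$

In particular, $H_N$ and all the $h_n$ are finite. For $n\in[p]$, set

$$
f_n=\mathbb E\mathcal F(\theta_n|m_*),\qquad u_n=\bigl(\|\theta_n-m_*\|_-^2-\|\mu-m_*\|_-^2\bigr)_+ .
$$

Lemma 4, applied to $W^+$ and to $W^-$, compares the interaction energies of $\mu$ and $\theta_n$:

$$
\frac{\mathcal F^N-H_N}N\leqslant f_n-h_n+\frac{3v_+}N+\frac{u_n}2,\qquad u_n\leqslant\frac{v_-}n .\tag{5}
$$

For each theorem we shall find a number $G\geqslant\max(\mathcal F^N,\delta H_N)$ such that

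$$
2(1-\varepsilon)\lambda G\leqslant I_N+K_Rv_R+K_W\lambda v_W .\tag{6}
$$

This suffices. Bounding $v_R$ and $v_W$ by Lemma 6 and using $H_N\leqslant G/\delta$ turns (6) into $2\lambda_NG\leqslant I_N+\Delta_I$. Then (1) follows from $\lambda_N\geqslant0$ and $\mathcal F^N\leqslant G$.

### 4.1 Proof of Theorem 1

We pin half of the particles. Let

$$
F=N(h_0-h_p+f_p),\qquad G=F+3v_W .
$$

By (3) and (5), $G\geqslant\mathcal F^N$. By (Coer) and $h_0\geqslant h_p$, we also have $G\geqslant\delta Nh_0\geqslant\delta H_N$.

The difference $H(\nu|\Pi[\theta_p])-H(\nu|m_*)$ is linear in $\nu$, and $\theta_p$ is the conditional expectation of $\theta_0$ given the pinned particles. Together with (FE), this gives

$$
\mathbb EH(\theta_0|\Pi[\theta_p])=h_0-h_p+\mathbb EH(\theta_p|\Pi[\theta_p])\geqslant\frac{\delta F}N .\tag{7}
$$

Assumption LS$_\Pi$ and Lemmas 5 and 4 now yield

$$
2\lambda F\leqslant N\,\mathbb EI(\theta_0|\Pi[\theta_p])\leqslant\bigl(\sqrt{I_N}+\sqrt{3v_R}\bigr)^2 .
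$$

Since $(1-\varepsilon)(a+b)^2\leqslant a^2+b^2/\varepsilon$, we obtain (6) with $K_R=3/\varepsilon$ and $K_W=6$. ∎

*Remark.* Suppose that (FE) is replaced by (PŁ). The equality in (7) and LS$_\Pi$ bound $2\rho_\Pi(h_0-h_p)$ by $\mathbb EI(\theta_0|\Pi[\theta_p])$. By (PŁ) and Lemma 5, the same quantity bounds $2\lambda f_p$. Theorem 1 therefore holds with $\delta\rho_\Pi$ replaced by $(\lambda^{-1}+\rho_\Pi^{-1})^{-1}$. So under LS$_\Pi$, the symmetry restriction of Theorem 2 can be removed at the price of a smaller rate.

### 4.2 Proof of Theorem 2

Write $\bar n=\min(n,p)$ and $e_n=\|\theta_n-\mu\|_R$. All sums run over $n\in[N]$.

**Step 1: Summation.** Let

$$
G=\sum f_{\bar n}+3v_++\frac12\sum u_{\bar n}.
$$

By symmetry, $H_N=\sum h_n\leqslant\sum h_{\bar n}$. Summing (5) thus gives $G\geqslant\mathcal F^N$, and (Coer) gives $G\geqslant\delta\sum h_{\bar n}\geqslant\delta\max(H_N,Nh_p)$.

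Apply (PŁ) to $\theta_n$, and then Lemma 5 with $\pi=\theta_n$:

$$
2\lambda f_n\leqslant\bigl(\sqrt{I_N/N}+e_n\bigr)^2 .
$$

By Lemma 4, $e_{\bar n}^2\leqslant v_R/\bar n$. We also have $\sum\bar n^{-1/2}\leqslant3\sqrt{N/2}$. This is clear for $N=1$, and for $N\geqslant2$ the sum is at most $2\sqrt p-1+(p+1)/\sqrt p\leqslant3\sqrt p$. Consequently,

$$
2\lambda G\leqslant I_N+3\sqrt{2v_RI_N}+6\lambda v_++\sum e_{\bar n}^2+\lambda\sum u_{\bar n}.\tag{8}
$$

The last two sums are at most harmonic, so (8) already yields the theorem with a defect of order $\log N$. It remains to remove the logarithm.

**Step 2: Truncation.** If $w_n\leqslant\min(B/N,\,v/\bar n)$ with $B,v\geqslant0$, then

$$
\sum w_n\leqslant\frac Bt+v(2+\log t)\qquad\text{for all }t\geqslant1.\tag{9}
$$

Indeed, replacing $\bar n$ by $n$ in the minimum changes the sum by at most $(N-p)v/p\leqslant2v$. What remains is at most $\int_0^N\min(B/N,v/r)\,dr$, which we split at $r=N/t$.

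By Lemma 6, the bound $h_n\leqslant h_0$ and (4),

$$
Ne_n^2\leqslant(\sqrt\alpha\,Q+Q)^2\leqslant2(1+\alpha)Q^2,\qquad N\lambda u_n\leqslant\eta AQ^2 .
$$

Use (9) with $t=32\kappa_R$ for the first sum in (8), and with $t=16(1+\kappa_W)$ for the second. Since $\log32<7/2$ and $\log16<3$,

$$
\sum e_{\bar n}^2+\lambda\sum u_{\bar n}\leqslant\frac{\varepsilon Q^2}{8(1+\beta)}+\Bigl(\frac{11}2+\log\kappa_R\Bigr)v_R+K_W\lambda v_- .\tag{10}
$$

**Step 3: Absorption.** We may assume $I_N\leqslant2(1-\varepsilon)\lambda G$, since (6) holds otherwise. Lemmas 4 and 6 give

$$
N\|\mu-m_*\|_R^2\leqslant2\rho\alpha Nh_p+6v_R\leqslant2\beta\lambda G+6v_R ,
$$

so $Q^2\leqslant4(1+\beta)\lambda G+12v_R$. By this bound and Young's inequality,

$$
\frac{\varepsilon Q^2}{8(1+\beta)}\leqslant\frac\varepsilon2\lambda G+\frac32v_R,\qquad3\sqrt{2v_RI_N}\leqslant\frac{3\varepsilon}2\lambda G+\Bigl(\frac6\varepsilon-6\Bigr)v_R .
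$$

Inserting these two estimates and (10) into (8) gives (6). ∎

## 5 Coercivity

*Proof of Proposition 3.* We follow [14], where the argument is related to that of Dupuis and Ellis [7, Section 2.5]. Assume $H_N<\infty$, and let $\bar\theta=\frac1N\sum_{n\in[N]}\theta_n$. By convexity and (3), $N\,\mathbb EH(\bar\theta|m_*)\leqslant H_N$. Lemma 6 then gives $N\|\bar\theta-m_*\|_W^2\leqslant2AH_N$.

The measure $N(\mu-\bar\theta)$ is the sum of the orthogonal increments $\delta_{Y^{N-n+1}}-\theta_n$, each of squared norm at most $v_W$. Hence $N\|\mu-\bar\theta\|_W^2\leqslant v_W$. Expand the interaction energy around $\bar\theta$, apply (Coer) to $\bar\theta$, and use Cauchy–Schwarz on the cross term:

$$
\mathcal F^N\geqslant\delta H_N-\sqrt{2AH_Nv_W}-\frac{v_W}2\geqslant(1-\varepsilon)\delta H_N-\Bigl(1+\frac A{\varepsilon\delta}\Bigr)\frac{v_W}2 .
$$

The bound on $v_W$ in Lemma 6 concludes. ∎

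## Appendix A Comparison of constants

The constants of [14] also have the form (2), with the following values.

| | $K_R$ | $K_W$ |
|---|---|---|
| [14, Theorem 4] | $16/(3\varepsilon)$ | $32\delta^{-1}\bigl(1+A(1+\alpha)\delta^{-2}\varepsilon^{-1}\bigr)$ |
| [14, Theorem 5] | $8\kappa_R$ | $32\bigl(1+A(1+\alpha/\delta)\varepsilon^{-1}\bigr)$ |

In [14, Theorem 5], the second term of $\Delta_I$ is printed with a minus sign. The proof there shows that a plus sign is meant.

For $\lambda_N\geqslant0$, inequality (1) is trivial when $\mathcal F^N\leqslant0$. Otherwise it becomes stronger as $\lambda_N$ increases and $\Delta_I$ decreases. It therefore suffices to compare the values of $K_R$ and $K_W$. For Theorem 1 the comparison is immediate. For Theorem 2, our constants satisfy

$$
K_R\leqslant7\kappa_R,\qquad K_W\leqslant6+A(\eta+\alpha/\delta)\varepsilon^{-1}.
$$

They are smaller than those in the table whenever $\eta\leqslant32+31\alpha/\delta$.

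We can always reduce to this case. With $M_W,L_W,M_R,L_R,\delta,\lambda$ fixed, the constants of [14, Theorem 5] improve as $\rho$ increases. So let $\rho$ be the best log-Sobolev constant of $m_*$. By Assumption R and Lemma 6, the function $x\mapsto\langle W(x,\cdot),\nu-m_*\rangle$ is Lipschitz with constant $\sqrt{2\rho\alpha H(\nu|m_*)}$.

Combined with T, this gives $\mathcal F(\nu|m_*)\geqslant(1-\sqrt\alpha)H(\nu|m_*)$. Thus (Coer) holds with $\delta'=\max(\delta,1-\sqrt\alpha)$. Combined with (PŁ) and Minkowski's inequality, it then gives

$$
\sqrt{2\lambda\delta'H(\nu|m_*)}\leqslant\sqrt{I(\nu|m_*)}+\sqrt{2\rho\alpha H(\nu|m_*)} .
$$

Optimality of $\rho$ forces $\eta\delta'\leqslant(1+\sqrt\alpha)^2$. Hence $\eta\leqslant9/2$ if $\alpha\leqslant1/4$, and $\eta\leqslant9\alpha/\delta$ otherwise, as required.

Finally, the condition $\lambda_N\geqslant0$ cannot be dropped, here or in [14]. On $\mathbb R$, take $V(x)=x^2/2$ and $W(x,y)=-(1-\delta)xy$. All hypotheses hold with $\rho=\rho_\Pi=1$, $\lambda=\delta$ and $M_W=M_R=0$. For $\varepsilon=1$, formula (2) gives $2\lambda_N=-\Delta_I/(\delta N)$. At $\nu^N=m^N_*$ we have $I_N=0$ and $\mathcal F^N=\frac12\log\delta$, so (1) fails as soon as $\log(1/\delta)>2\delta N$.
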